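\documentclass[12pt]{report}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\dHo}{\mathscr{H}\mathrm{o}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bS}{\mathbb{S}}
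\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PrL}{\mathbf{Pr}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ad}{^{\mathrm{ad}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}

\begin{document}

\begin{center}\Large\textbf{Enriched Derivators and Differential Graded Models}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

A closed action of the derivator of chain complexes over a ring $k$ equips a derivator with mapping complexes and with weighted homotopy limits and colimits. We determine when such an enrichment amounts to a differential graded model.

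For noetherian $k$, and for derivators of combinatorial model categories, we prove that models always exist if and only if they are always unique. This happens exactly when $k$ is a finite product of perfect fields of positive characteristic and algebraic extensions of $\bQ$. For these rings, cocontinuous enriched morphisms lift as well.

For every other noetherian ring, including $\bZ$ and $\mathbb{C}$, we construct counterexamples to both existence and uniqueness. Over $\bZ$, we obtain a compactly generated triangulated derivator that is enriched in chain complexes, although its underlying triangulated category is not algebraic.

\tableofcontents

\chapter{Introduction}

\subsection*{Derivators and their models}

A complete and cocomplete $\infty$-category $\cC$ has a derivator $\dHo(\cC)$, whose value at a small category $I$ is the homotopy category of $\cC^I$. We call a derivator \textbf{presentable} if it is equivalent to $\dHo(\cC)$ for a presentable $\cC$, or equivalently, to the derivator of a combinatorial model category.

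For presentable derivators, the information lost in this construction is well understood. Building on work of Cisinski~\cite{Cisinski}, Renaudin~\cite{Renaudin} showed that cocontinuous morphisms between them lift to the models, uniquely up to isomorphism. In particular, $\dHo(\cC)$ determines $\cC$. See~\cite{Arlin,Pavlov} for related comparisons.

\subsection*{Enrichment in chain complexes}

Given a monoidal derivator $\E$, a \textbf{closed $\E$-module} is a derivator with an action of $\E$ that belongs to a two-variable adjunction~\cite{GPS,GS}. Richardson~\cite{Richardson} developed a theory of enriched derivators, in which every closed $\E$-module determines an \textbf{$\E$-derivator}, as a setting for enriched homotopy theory. This leaves a basic question. Does an enriched derivator come from an enriched homotopy theory, and does it determine that homotopy theory?

Enrichment in spaces or spectra adds no data to a presentable derivator. Enrichment in chain complexes does, and this is the case we study. Let $k$ be a commutative ring, let $\cV=\Mod(k)$ be its derived $\infty$-category, and let $\E_k=\dHo(\cV)$ be the monoidal derivator of chain complexes. Any presentable $\cV$-module $\cC$, such as the derived $\infty$-category of a dg $k$-algebra, gives a closed $\E_k$-module $\dHo(\cC)$. A \textbf{dg model} of a closed $\E_k$-module $\D$ is such a $\cC$, with an equivalence of $\E_k$-modules $\dHo(\cC)\simeq\D$.

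We also consider a weaker structure. A triangulated derivator is \textbf{$k$-linear} if it is equipped with a ring map from $k$ to the endomorphisms of its identity morphism. Its dg models are defined using $k$-linear equivalences.

\begin{theoremA}
For a commutative noetherian ring $k$, the following are equivalent:
\begin{enumerate}
\item The ring $k$ is a finite product of fields, each of which is perfect of positive characteristic or algebraic over $\bQ$.
\item Every presentable closed $\E_k$-module has a dg model.
\item Any two dg models of a closed $\E_k$-module are equivalent as $\cV$-modules.
\item Every presentable $k$-linear triangulated derivator has a dg model.
\end{enumerate}
If these conditions hold, every cocontinuous $\E_k$-module morphism lifts to the dg models, uniquely up to isomorphism. If they fail, there are counterexamples to (2), (3) and (4) among the derivators of modules over ring spectra with two nonzero homotopy groups.
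\end{theoremA}

The fields in (1) are those with no nonzero derivations. Thus, enrichment captures differential graded structure over $\bF_p$, $\overline{\bF}_p$ and $\overline{\bQ}$, but not over $\bF_p(s)$, $\mathbb{R}$ or $\mathbb{C}$. The failure is not repaired by adding finitely many coherence conditions: for each $n$, our counterexamples can be chosen to live in the homotopy $n$-category of presentable $\infty$-categories.

Over the integers, the obstruction can already be seen in the underlying triangulated category. Recall that a triangulated category is \textbf{algebraic} if it is the stable category of a Frobenius category.

\begin{theoremB}
There is a ring spectrum $B$ such that $\dHo(\Mod(B))$ is a closed $\E_\bZ$-module, but the triangulated category $\h\Mod(B)$ is not algebraic.
\end{theoremB}

Our positive results are proved for closed modules whose underlying derivator is presentable. The counterexamples also apply to the $\E_k$-derivators of~\cite{Richardson}; see Remark~\ref{E-derivators}.

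\subsection*{Methods and earlier work}

The closest earlier result is due to Dugger and Shipley~\cite{DS07}. They found dg rings that are equivalent as ring spectra but not quasi-isomorphic, using Hochschild classes that vanish in topological Hochschild cohomology. We call such classes ghosts, and their basic example is one of our inputs. We show that a long enough composite of ghosts is invisible to the enriched derivator as well. This step is a form of the ghost lemma~\cite{Christensen}. We then produce nonzero composites of any length from twisted group algebras of Kan--Thurston groups~\cite{KT}.

Rizzardo and Van den Bergh~\cite{RVdB} used high-degree Hochschild classes and partially coherent $A_\infty$-structures to construct a linear triangulated category with no enhancement. Our examples share that general idea. However, they do have $\infty$-categorical models, and it is the action of chain complexes that cannot be made coherent. For earlier obstructions to algebraicity, see~\cite{Schwede}.

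The positive results rest on the theorem of Hopkins and Mahowald that $\bF_p$ is the free $E_2$-ring with $p=0$. It gives a presentation of $\cV$ that is short enough for a derivator to see all of it. In characteristic zero, the argument is close in spirit to the rectification of modules over separable algebras~\cite{Ramzi}.

\subsection*{Organisation}

In Chapter~\ref{Chapter modules}, we translate closed modules into modules in a homotopy $2$-category, and give two ways of constructing these. In Chapter~\ref{Chapter rectification}, we prove the positive half of Theorem A. In Chapter~\ref{Chapter ghosts}, we study ghosts and construct the algebras we need. In Chapter~\ref{Chapter exotic}, we build the counterexamples and complete the proofs of both theorems.

\begin{notation*}
We fix the following conventions:
\begin{itemize}
\item $\PrL$ is the symmetric monoidal $\infty$-category of presentable $\infty$-categories and cocontinuous functors. For objects of $\PrL$, $\Fun(\cX,\cY)$ is the $\infty$-category of \emph{cocontinuous} functors. A $\cV$-module is a module in $\PrL$.
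\item $\h\cK$ is the homotopy category of $\cK$. The homotopy $n$-category $\h_n\cK$ is obtained by applying $\tau_{\leq n-1}$ to mapping spaces.
\item $\Map$ denotes mapping spaces, and $\map$ denotes mapping spectra.
\item $\bS$ is the sphere spectrum, and $\Alg$ is the $\infty$-category of $E_1$-ring spectra. We write $\Mod(B)$ for the $\infty$-category of right $B$-modules. Tensor products are derived.
\item Rings are identified with their Eilenberg--Mac Lane spectra. A $k$-algebra is an $E_1$-algebra in $\cV$, or equivalently a dg $k$-algebra.
\end{itemize}
\end{notation*}

\chapter{Closed Modules and Homotopy $2$-Categories}\label{Chapter modules}

In this chapter, we reduce questions about presentable closed modules to questions about $\PrL$. Section~\ref{Section dictionary} contains the translation, which is a formal consequence of known results. Section~\ref{Section truncated} contains the constructions that we will use in Chapter~\ref{Chapter exotic}.

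\section{Presentable closed modules}\label{Section dictionary}

In this section, we describe $\E_k$-actions on a presentable derivator in terms of its model. Write $\Hom_!(\D_1,\dots,\D_r;\D)$ for the category of derivator maps $\D_1\times\dots\times\D_r\to\D$ that are cocontinuous in each variable.

\begin{proposition}\label{Renaudin}
For presentable $\infty$-categories $\cC_1,\dots,\cC_r$ and $\cC$, the canonical functor
\[
\h\Fun(\cC_1\otimes\dots\otimes\cC_r,\cC)\longrightarrow\Hom_!(\dHo(\cC_1),\dots,\dHo(\cC_r);\dHo(\cC))
\]
is an equivalence.
\end{proposition}
\begin{proof}
For $r=1$, this is Renaudin's theorem~\cite{Renaudin}; we recall the argument. By~\cite{Dugger}, $\cC_1$ is the localisation of presheaves on a small category $I$ at a set of maps $S$. Consider the full subcategory of $\h(\cC^I)$ on the diagrams whose cocontinuous extension inverts $S$. Restriction to $I$ identifies the source with this category by~\cite[5.1.5.6, 5.5.4.20]{HTT}. It does the same for the target by~\cite[Corollaire 3.26]{Cisinski} and~\cite[Theorem 4.4]{Tabuada}.

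Applying this case to each $\cC^J$ shows that the prederivator of cocontinuous maps from $\dHo(\cC_r)$ to $\dHo(\cC)$ is $\dHo(\Fun(\cC_r,\cC))$. The general case follows by induction, using the exponential law for cocontinuous maps~\cite[Section 2.3]{Richardson}.
\end{proof}

In formulas we will write $vw$ for the tensor product in $\cV$, and $v\cdot c$ for an action. An equation between such formulas always means an equation in the homotopy category of functors of the variables involved.

\begin{definition}
A \textbf{pseudo-module} is a presentable $\infty$-category $\cC$, with a cocontinuous functor $a:\cV\otimes\cC\to\cC$ and isomorphisms
\[
\lambda:1\cdot c\cong c,\qquad \alpha_{v,w,c}:(vw)\cdot c\cong v\cdot(w\cdot c)
\]
in $\h\Fun(\cC,\cC)$ and $\h\Fun(\cV\otimes\cV\otimes\cC,\cC)$, satisfying the pentagon and triangle axioms. In other words, it is a $\cV$-module in $\h_2\PrL$.

A \textbf{pseudo-linear functor} is a cocontinuous functor $F$, with an isomorphism $\varphi_{v,c}:F(v\cdot c)\cong v\cdot Fc$ that is compatible with $\lambda$ and satisfies
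\begin{equation}\label{cocycle}
(v\cdot\varphi_{w,c})\circ\varphi_{v,w\cdot c}\circ F(\alpha_{v,w,c})=\alpha_{v,w,Fc}\circ\varphi_{vw,c}.
\end{equation}
A morphism of pseudo-linear functors is a morphism in the homotopy category of functors that commutes with $\varphi$.
\end{definition}

The axioms imply that $\alpha_{1,w,c}$ is the isomorphism given by the unit constraints; see~\cite{Kelly} and~\cite[Section 3.5]{Richardson}. Note also that a pseudo-module has a ring map $k\to\pi_0\End(\id_\cC)$, given by $\lambda$ and the endomorphisms of $1\in\cV$. In particular, $\h\cC$ is $k$-linear.

\begin{corollary}\label{dictionary}
For presentable $\cC$, the $\E_k$-module structures on $\dHo(\cC)$ correspond to the pseudo-module structures on $\cC$, and they are all closed. Cocontinuous $\E_k$-module morphisms and their modifications correspond to pseudo-linear functors and their morphisms.
\end{corollary}
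\begin{proof}
The equivalences of Proposition~\ref{Renaudin} respect composition, so they match the data and the axioms on the two sides. Fixing a diagram in either variable of the action gives a cocontinuous functor between presentable $\infty$-categories. This has a right adjoint, so the action is closed.
\end{proof}

\section{Modules in homotopy $n$-categories}\label{Section truncated}

In this section, let $\cK$ be a symmetric monoidal $\infty$-category, let $k$ be an algebra in $\cK$, and let $n\geq1$. Since truncation preserves products, $\cK\to\h_n\cK$ is symmetric monoidal. For $k$-modules $X$ and $Y$, the bar resolution of $X$ gives a cosimplicial space $\Map_\cK(k^{\otimes\bullet}\otimes X,Y)$, whose totalisation is the space of module maps.

\begin{lemma}\label{partial maps}
Any point of $\Tot_n\Map_\cK(k^{\otimes\bullet}\otimes X,Y)$ determines a map $X\to Y$ of $k$-modules in $\h_n\cK$, with the same underlying map.
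\end{lemma}
\begin{proof}
The space of module maps in $\h_n\cK$ is $\Tot\tau_{\leq n-1}\Map_\cK(k^{\otimes\bullet}\otimes X,Y)$. For a cosimplicial $(n-1)$-truncated space, $\Tot\to\Tot_n$ is an equivalence.
\end{proof}

Truncation does not preserve pullbacks. Nonetheless, we can form pullbacks of modules, at the cost of one level of coherence.

\begin{lemma}\label{pullback}
Let $B=X\times_ZY$ be a pullback in $\cK$. Suppose that $X\to Z\leftarrow Y$ is a diagram of $k$-modules in $\h_{n+1}\cK$. Then $B$ is a $k$-module in $\h_n\cK$, in such a way that the projections are module maps.
\end{lemma}
\begin{proof}
Let $\mathcal{Q}$ and $\mathcal{Q}_0$ be the $\infty$-categories of squares and of cospans in $\h_{n+1}\cK$. Both are tensored over $\h_{n+1}\cK$, compatibly with the restriction $r:\mathcal{Q}\to\mathcal{Q}_0$. Let $\beta\in\mathcal{Q}$ be the image of our pullback square.

For a cospan of spaces $U$, the fibres of $\lim U\to\lim\tau_{\leq n}U$ are pullbacks of $n$-connected spaces, so they are $(n-1)$-connected. The same then holds for $\tau_{\leq n}\lim U\to\lim\tau_{\leq n}U$. For any $\gamma\in\mathcal{Q}$, the map
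\[
\Map_{\mathcal{Q}}(\gamma,\beta)\longrightarrow\Map_{\mathcal{Q}_0}(r\gamma,r\beta)
\]
is a base change of a map of this last form. Thus, it is an equivalence after applying $\tau_{\leq n-1}$.

Take $\gamma=c\otimes\beta$, for $c\in\cK$. We see that $\beta\in\h_n\mathcal{Q}$ and $r\beta\in\h_n\mathcal{Q}_0$ have equivalent endomorphism $\infty$-categories over $\h_n\cK$, in the sense of~\cite[Section 4.7.1]{HA}. They therefore have the same module structures. So $\beta$ is a $k$-module in $\h_n\mathcal{Q}$, and we may evaluate it at the vertices and edges of the square.
\end{proof}

\begin{example}\label{ring spectra}
A commutative ring $k$ is a commutative algebra in $\Alg$, and any $k$-algebra is a module over it. The functor $B\mapsto\Mod(B)$, from $\Alg$ to presentable stable $\infty$-categories, is symmetric monoidal~\cite[4.8.5.16]{HA}. It therefore takes $k$-modules in $\h_n\Alg$ to $\cV$-modules in $\h_n\PrL$. For $n\geq2$, Corollary~\ref{dictionary} shows that a $k$-module $B$ in $\h_n\Alg$ gives a closed $\E_k$-module $\dHo(\Mod(B))$, and that equivalent $k$-modules give equivalent closed modules.
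\end{example}

\chapter{Rectification}\label{Chapter rectification}

In this chapter, we prove the positive half of Theorem A. In Section~\ref{Section presentation}, we describe $\cV$-modules by data that involves no associativity. In Section~\ref{Section rectifying}, we extract this data from a pseudo-module, and use the pentagon axiom to show that the resulting $\cV$-module recovers the original action.

\section{A presentation of the base}\label{Section presentation}

In this section, we describe $\cV$-modules and $\cV$-linear functors for the following class of rings.

\begin{definition}
A commutative algebra $k$ over a prime field $k_0$ is \textbf{homologically \'etale} if the map $k\otimes_{k\otimes_{k_0}k}k\to k$ is an equivalence.
\end{definition}

\begin{example}\label{etale examples}
Algebraic extensions of $\bQ$ are homologically \'etale, since they are filtered colimits of \'etale algebras. Perfect $\bF_p$-algebras are homologically \'etale, since perfect algebras over a perfect ring have no higher Tor groups~\cite[Lemma 3.16]{BS}.
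\end{example}

For the rest of the chapter, $k$ is homologically \'etale over $k_0$. We will use the following consequence of~\cite[4.8.5.11, 4.8.5.16]{HA}. Let $\cW$ be a presentable stable $\infty$-category with a chosen object $1$. Then cocontinuous functors $\Mod(R)\to\cW$ taking $R$ to $1$ correspond to $E_1$-maps $R\to\End(1)$. If $\cW$ is presentably monoidal with unit $1$, and $R$ is an $E_2$-ring, then monoidal functors correspond to $E_2$-maps. In particular, $\cV$-module structures on a stable $\cC$ correspond to $E_2$-maps from $k$ to $Z(\cC)=\End(\id_\cC)$.

\begin{theorem}[Hopkins, Mahowald]\label{HM}
For any $E_2$-ring $Z$, the space of $E_2$-maps $\bF_p\to Z$ is equivalent to the space of nullhomotopies of $p$ in $Z$.
\end{theorem}

See~\cite[Theorem 4.18]{MNN} or~\cite[Theorem 5.1]{ACB} for a proof.

\begin{definition}
If $k_0=\bF_p$, let $\cP$ be the $\infty$-category of modules over the free $E_1$-ring with a nullhomotopy of $p$. If $k_0=\bQ$, let $\cP=\Mod(\bS)$. In both cases, write $1\in\cP$ for the free module of rank one. Extension of scalars gives a functor $\cP\to\cV$ that preserves $1$.

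A \textbf{$\cP$-action} on a stable $\cC$ is a cocontinuous functor $\cP\otimes\cC\to\cC$, with an equivalence $1\cdot c\simeq c$. Given $\cP$-actions on $\cX$ and $\cY$, let $\Fun_\cP(\cX,\cY)$ be the $\infty$-category of the following data:
\begin{itemize}
\item a cocontinuous functor $F:\cX\to\cY$;
\item an equivalence $F(v\cdot c)\simeq v\cdot Fc$ of functors on $\cP\otimes\cX$;
\item a homotopy from its restriction at $v=1$ to the canonical equivalence.
\end{itemize}
\end{definition}

Thus, in characteristic $p$, a $\cP$-action is a nullhomotopy of $p$ in $Z(\cC)$. In characteristic zero, it is no extra data.

\begin{proposition}\label{presentation functors}
For $\cV$-modules $\cX$ and $\cY$, the restriction functor
\[
\Fun_\cV(\cX,\cY)\longrightarrow\Fun_\cP(\cX,\cY)
\]
is fully faithful. An object lies in its essential image if and only if the induced functor $\h\cX\to\h\cY$ is $k$-linear.
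\end{proposition}
\begin{proof}
Suppose first that $k=k_0$. If $k=\bQ$, both sides are $\Fun(\cX,\cY)$, since $\bQ\otimes_\bS\bQ\simeq\bQ$. If $k=\bF_p$, Theorem~\ref{HM} shows that monoidal functors $\cV\to\cW$ correspond, by restriction, to functors $\cP\to\cW$ that preserve $1$. Apply this to the endomorphism objects of $\cX$, of $\cY$, and of an arrow $F:\cX\to\cY$ in $\PrL$. The last of these is
\[
\Fun(\cX,\cX)\times_{\Fun(\cX,\cY)}\Fun(\cY,\cY).
\]
We see that restriction is an equivalence on spaces of objects. Replacing $\cY$ by $\cY^{[r]}$, for each $r$, shows that it is an equivalence of $\infty$-categories.

For general $k$, it remains to compare $\Fun_\cV(\cX,\cY)$ with the $\infty$-category $\Fun_{k_0}(\cX,\cY)$ of $\Mod(k_0)$-linear functors. Let $T=k\otimes_{k_0}k$, and let $J$ be the kernel of $T\to k$. Then $\Fun_{k_0}(\cX,\cY)$ is a $\Mod(T)$-module, and $\Fun_\cV(\cX,\cY)$ is the $\infty$-category of $\Mod(T)$-linear functors from $\Mod(k)$ into it. By hypothesis, $k$ is an idempotent $T$-algebra. So $\Fun_\cV(\cX,\cY)$ is the full subcategory on the objects $F$ with $J\otimes_TF\simeq0$. Call such objects local.

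If $F$ is local, then $\h F$ is clearly $k$-linear. Conversely, suppose $\h F$ is $k$-linear. For $c\in\cX$, precomposing with $v\mapsto v\cdot c$ gives an object $F_c$ of $\Fun_{k_0}(\cV,\cY)$, which is the $\infty$-category of modules in $\cY$ over the $k_0$-algebra $k$. The functors $F\mapsto F_c$ are $T$-linear and jointly conservative, so it suffices to show that each $F_c$ is local.

For $y\in\cY$, the $T$-module $\map(k\otimes_{k_0}y,F_c)$ has underlying spectrum $\map_\cY(y,Fc)$. By assumption, $J$ annihilates its homotopy groups. Local $T$-modules include the discrete $k$-modules, and are closed under limits, colimits and extensions, so this module is local. Hence $\map(J\otimes_TH,F_c)\simeq0$ for $H=k\otimes_{k_0}y$. These objects generate, so the same holds for $H=F_c$. The map $J\otimes_TF_c\to F_c$ is therefore null. It becomes an equivalence after tensoring with $J$, so $J\otimes_TF_c\simeq0$.
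\end{proof}

\begin{proposition}\label{presentation objects}
Let $\cC$ be a presentable stable $\infty$-category, with a $\cP$-action and a ring map $f:k\to\pi_0Z(\cC)$. Then $\cC$ has a $\cV$-module structure that induces both.
\end{proposition}
\begin{proof}
Let $Z=\tau_{\geq0}Z(\cC)$. We have an $E_2$-map $k_0\to Z$. In characteristic $p$, it comes from the $\cP$-action by Theorem~\ref{HM}; in characteristic zero, it exists because $\pi_0Z$ is rational. We must extend it over $k$.

For a commutative ring spectrum $R$, the $E_2$-modules over $R$ are the $\THH(R)$-modules, and the $E_2$-cotangent complex is the double desuspension of the cofibre of $\THH(R)\to R$; see~\cite{Francis} and~\cite[7.3.5.1]{HA}. The relative cotangent complex of $k_0\to k$ is therefore a shift of the cofibre of
\[
\THH(k)\otimes_{\THH(k_0)}k_0\simeq k\otimes_{k\otimes_{k_0}k}k\longrightarrow k,
\]
which vanishes. The Postnikov tower of $Z$ consists of square-zero extensions of $E_2$-rings~\cite[7.4.1.28]{HA}. Thus, $f$ lifts through this tower as a map under $k_0$.
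\end{proof}

\begin{lemma}\label{lifting transformations}
Let $F,G:\cX\to\cY$ be $\cV$-linear functors, with structure isomorphisms $\varphi$ and $\psi$. Let $\theta:F\to G$ be a map in $\h\Fun(\cX,\cY)$, and suppose that
\[
\psi_{v,c}\circ\theta_{v\cdot c}=(v\cdot\theta_c)\circ\varphi_{v,c}
\]
in $\h\Fun(\cP\otimes\cX,\cY)$. Then $\theta$ underlies a $\cV$-linear transformation.
\end{lemma}
\begin{proof}
By Proposition~\ref{presentation functors}, it suffices to lift $\theta$ to $\Fun_\cP(\cX,\cY)$. For this, we need a homotopy between the two sides of the equation, whose restriction at $v=1$ lies in a prescribed homotopy class of paths in $\Map(F,G)$.

Some homotopy exists by assumption. Restriction at $v=1$, on the mapping space in question, has the section $\theta'\mapsto\psi_{v,c}\circ\theta'_{v\cdot c}$. It is therefore surjective on fundamental groups, and we can correct our homotopy by a loop.
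\end{proof}

\section{Rectifying morphisms and actions}\label{Section rectifying}

In this section, we rectify first functors and then actions. Both proofs use the universal property of free modules: restriction along $c\mapsto(1,c)$ is an equivalence
\begin{equation}\label{free}
\Fun_\cV(\cV\otimes\cX,\cY)\simeq\Fun(\cX,\cY).
\end{equation}

\begin{theorem}\label{rectify functors}
Let $\cX$ and $\cY$ be $\cV$-modules. The functor from $\h\Fun_\cV(\cX,\cY)$ to the category of pseudo-linear functors is essentially surjective, full and conservative. In particular, it is bijective on isomorphism classes.
\end{theorem}
\begin{proof}
It is clearly conservative, and it is full by Lemma~\ref{lifting transformations}.

Let $(F,\varphi)$ be pseudo-linear. Naturality of $\varphi$ for endomorphisms of $1\in\cV$ shows that $\h F$ is $k$-linear. Restricting $\varphi$ to $\cP\otimes\cX$, and choosing a homotopy for the unit condition, we get an object of $\Fun_\cP(\cX,\cY)$. By Proposition~\ref{presentation functors}, $F$ has a $\cV$-linear structure whose structure isomorphism $\varphi'$ agrees with $\varphi$ on $\cP\otimes\cX$. We claim that $\varphi'=\varphi$.

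The functors $(w,c)\mapsto F(w\cdot c)$ and $(w,c)\mapsto w\cdot Fc$ are now $\cV$-linear functors on the free module $\cV\otimes\cX$. Their structure isomorphisms are $\varphi'_{v,w\cdot c}\circ F(\alpha_{v,w,c})$ and $\alpha_{v,w,Fc}$. Equation (\ref{cocycle}), with $v$ restricted to $\cP$, says that $\varphi$ satisfies the hypothesis of Lemma~\ref{lifting transformations}. So $\varphi$ underlies a $\cV$-linear transformation between these functors, as does $\varphi'$. They agree at $w=1$, so they are equal by (\ref{free}).
\end{proof}

\begin{theorem}\label{rectify modules}
Every pseudo-module is equivalent to one that underlies a $\cV$-module.
\end{theorem}
\begin{proof}
Let $(\cC,a,\lambda,\alpha)$ be a pseudo-module, and write $\mu$ for the tensor product of $\cV$. Since $\cC$ is a retract of $\cV\otimes\cC$, it is stable. The pair $(a,\lambda)$ gives a $\cP$-action and a ring map $k\to\pi_0Z(\cC)$. By Proposition~\ref{presentation objects}, both are induced by a $\cV$-module structure on $\cC$. Denote this module by $\cC'$, with action $a'$ and associator $\alpha'$. We have an isomorphism $\iota:a\cong a'$ of functors on $\cP\otimes\cC$, compatible with the units.

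Consider $a$ as a functor from the free module $\cV\otimes\cC$ to $\cC'$. Naturality of $\alpha$ in its first variable shows that $\h a$ is $k$-linear. For $v$ in $\cP$, the isomorphism $\iota_{v,w\cdot c}\circ\alpha_{v,w,c}$ is compatible with the units. Thus, by Proposition~\ref{presentation functors}, $a$ has a $\cV$-linear structure whose structure isomorphism restricts to this one on $\cP$.

It follows that $a\circ(\mu\otimes\cC)$ and $a\circ(\cV\otimes a)$ are $\cV$-linear functors from the free module $\cV\otimes(\cV\otimes\cC)$ to $\cC'$. The associator $\alpha$ is a map between them. By naturality of $\iota$, the hypothesis of Lemma~\ref{lifting transformations} for $\alpha$ is the equation
\[
\alpha_{v,w,z\cdot c}\circ\alpha_{vw,z,c}=(v\cdot\alpha_{w,z,c})\circ\alpha_{v,wz,c}
\]
for $v$ in $\cP$, where we suppress the associator of $\cV$. This is the pentagon axiom. So $\alpha$ underlies a $\cV$-linear transformation.

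By (\ref{free}), there is a $\cV$-linear isomorphism $\gamma:a\cong a'$ that is compatible with the units. Transporting $\alpha$ along $\gamma$ gives an isomorphism
\[
a'\circ(\mu\otimes\cC)\cong a'\circ(\cV\otimes a').
\]
It underlies a $\cV$-linear transformation, since $\alpha$, $\gamma$ and $\cV\otimes\gamma$ do. The same is true of $\alpha'$. Both restrict to the unit constraint when the first variable is $1$, so they are equal by (\ref{free}). Thus, the identity functor and $\gamma$ form an equivalence of pseudo-modules from $\cC$ to $\cC'$.
\end{proof}

\begin{corollary}\label{positive}
If $k$ is a finite product of homologically \'etale rings, then conditions (2), (3) and (4) of Theorem A hold. Moreover, every cocontinuous $\E_k$-module morphism lifts to the dg models, uniquely up to isomorphism.
\end{corollary}
\begin{proof}
The idempotents of $k$ split every $\infty$-category, action and linear functor in question as a product, so we may assume that there is one factor. We use Corollary~\ref{dictionary}. Condition (2) is Theorem~\ref{rectify modules}. The statement about morphisms is Theorem~\ref{rectify functors}, and it implies (3).

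For (4), Proposition~\ref{Renaudin} identifies a $k$-linear structure on $\dHo(\cC)$ with a ring map $k\to\pi_0Z(\cC)$. In characteristic $p$, it follows that $p$ has a nullhomotopy in $Z(\cC)$. Thus, Proposition~\ref{presentation objects} applies.
\end{proof}

\begin{remark}
Take $k=\bF_p$, and let $\cC$ be presentable and stable. The results of this section identify the isomorphism classes of $\E_k$-actions on $\dHo(\cC)$ with the homotopy classes of nullhomotopies of $p$ in $Z(\cC)$. If there are any, they form a torsor under $\pi_1Z(\cC)$.
\end{remark}

\chapter{Ghosts in Hochschild Cohomology}\label{Chapter ghosts}

In this chapter, we prepare the counterexamples. In Section~\ref{Section ghosts}, we filter Hochschild cohomology by degrees of $k$-linearity, and show that ghosts raise the filtration. In Section~\ref{Section twisted}, we construct algebras with long composites of ghosts, over any noetherian ring that fails condition (1) of Theorem A.

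\section{Ghosts and partially linear derivations}\label{Section ghosts}

In this section, let $k$ be any commutative ring and let $A$ be a discrete $k$-algebra. By a bimodule, we mean a module over $A\otimes_kA\op$. For a bimodule $M$, write $\HH(A/k;M)$ for the spectrum of bimodule maps $A\to M$, and $\HH(A/\bS;M)$ for the spectrum of maps over $A\otimes_\bS A\op$. We write $\HH^d$ for $\pi_{-d}\HH$.

We recall some standard facts; see~\cite[7.3.5.1, 7.4.1]{HA} and~\cite{DS06}. There is a fibre sequence
\[
\HH(A/k;M)\longrightarrow M\longrightarrow\Der_k(A;M),
\]
where $\Omega^\infty\Der_k(A;M)$ is the space of $k$-algebra maps $A\to A\oplus M$ over $A$. Thus, if $M$ is discrete and $d\geq2$, a class in $\HH^d(A/k;M)$ is a derivation $A\to A\oplus M[d-1]$. Its pullback against the zero derivation is a square-zero extension of $A$ by $M[d-2]$, which has a section if and only if the class vanishes.

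For $d=2$, this construction classifies ordinary square-zero extensions. For $d>2$, it classifies $k$-algebras whose only homotopy groups are $\pi_0=A$ and $\pi_{d-2}=M$, with these identifications fixed. We call the class the \textbf{Postnikov invariant}. The same statements hold over $\bS$, compatibly with forgetting the $k$-linear structure.

\begin{definition}
A map of bimodules is a \textbf{ghost} if it is null as a map of modules over $A\otimes_\bS A\op$.
\end{definition}

Applying $\Der_k(-;M)$ to the bar resolution $k^{\otimes(\bullet+1)}\otimes A$ of the $k$-algebra $A$, with tensor products over $\bS$, gives a cosimplicial spectrum
\[
X^q(M)=\Omega\Der_k(k^{\otimes(q+1)}\otimes A;M)\simeq\Omega\Der_\bS(k^{\otimes q}\otimes A;M).
\]
We have $\Tot X(M)\simeq\Omega\Der_k(A;M)$ and $\Tot_0X(M)\simeq\Omega\Der_\bS(A;M)$. For discrete $M$ and $d\geq2$, their homotopy groups in degree $-d$ are $\HH^d(A/k;M)$ and $\HH^d(A/\bS;M)$. The spectra $\Tot_nX(M)$ interpolate between the two.

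\begin{definition}
Let $\Phi_n(M)$ be the fibre of $\Tot X(M)\to\Tot_nX(M)$.
\end{definition}

By the fibre sequence above, $\Phi_0(M)$ is also the fibre of $\HH(A/k;M)\to\HH(A/\bS;M)$.

\begin{lemma}\label{ghost lemma}
If $M\to M'$ is a composite of $n$ ghosts, then the image of $\pi_*\Phi_0(M)$ in $\pi_*\Phi_0(M')$ is contained in the image of $\pi_*\Phi_n(M')$.
\end{lemma}
\begin{proof}
Each $X^q$ factors through an exact functor on modules over $A\otimes_\bS A\op$, so a ghost induces the zero map on $\pi_*X^q$. There is a fibre sequence $\Phi_q\to\Phi_{q-1}\to\Omega^qN^q$, in which $\pi_*N^q$ is the normalised subgroup of $\pi_*X^q$. A ghost therefore takes $\pi_*\Phi_{q-1}$ into the image of $\pi_*\Phi_q$. Apply this for $q=1,\dots,n$.
\end{proof}

\section{Twisted group algebras}\label{Section twisted}

In this section, and for the rest of the paper, $k$ is a noetherian ring that fails condition (1) of Theorem A. We begin by choosing a unit that witnesses the failure.

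\begin{lemma}\label{dichotomy}
There is a localisation $R$ of $k$ at a maximal ideal, with residue field $\kappa$, and a unit $u\in R$, such that one of the following holds:
\begin{enumerate}
\item[(a)] There is a derivation $D:\kappa\to\kappa$ with $D(\bar u)=\bar u$, where $\bar u$ is the image of $u$.
\item[(b)] The field $\kappa$ is perfect of characteristic $p>0$ or algebraic over $\bQ$, and $R$ has a quotient $\Lambda$ of length two, in which $\varepsilon=1-u$ generates the maximal ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
A field has no nonzero derivations precisely when it is of the kind listed in (b). If the residue field at some maximal ideal has a nonzero derivation, we choose $u$ with $D(\bar u)\neq0$ and rescale $D$ to obtain (a).

Otherwise, some localisation $R$ at a maximal ideal is not a field, since $k$ would otherwise be the finite product of its residue fields. By Nakayama's lemma, $R$ has a quotient $\Lambda$ of length two. For $u$, take a lift of $1-\varepsilon$, where $\varepsilon$ generates the maximal ideal of $\Lambda$.
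\end{proof}

Let $e=p$ if we are in case (b) and $\kappa$ has characteristic $p>0$, and let $e=1$ otherwise. Fix $n\geq2$, and put
\[
N=(n+2)e-1.
\]
By the Kan--Thurston theorem~\cite{KT}, there is a discrete group $G$ and a map $BG\to\CP^N$ that is an isomorphism on integral homology. Let $t\in H^2(G;\bZ)$ be the pullback of the generator, represented by a normalised cocycle $t(g,h)$. Let $\Gamma$ be the corresponding central extension of $G$ by $\bZ$.

The map $B\Gamma\to BG$ is the pullback of the circle bundle $S^{2N+1}\to\CP^N$. Thus, $H^*(G;\kappa)=\kappa[t]/(t^{N+1})$, and the relative cohomology is given by
\begin{equation}\label{relative}
H^*(G,\Gamma;\kappa)\cong\widetilde H^*(\CP^{N+1};\kappa)=(t)/(t^{N+2}).
\end{equation}
This is an isomorphism of $\kappa[t]$-modules, and the map to $H^*(G;\kappa)$ is the evident one.

\begin{definition}
Let $A$ be the $R$-algebra with basis $[g]$, for $g\in G$, and multiplication
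\[
[g][h]=u^{t(g,h)}[gh].
\]
Let $\bar A=A\otimes_R\kappa$. We regard both as $k$-algebras.
\end{definition}

There is a homomorphism $\Gamma\to A^\times$, taking $(i,g)$ to $u^i[g]$. The elements $[g]\otimes[g]^{-1}$ span a copy of $R[G]$ in $A\otimes_kA\op$. The larger ring is free over this subring, and $A$ is the module induced from the trivial module $R$. For a bimodule $M$, write $M\ad$ for its restriction to $R[G]$. Over the sphere, we have the corresponding map $\bS[\Gamma]\to A\otimes_\bS A\op$, and the unit $\bS\to A$ is $\Gamma$-equivariant. We obtain a commutative square, natural in $M$:
\begin{equation}\label{square}
\begin{tikzcd}
\HH(A/k;M)\arrow[r]\arrow[d,"\simeq"'] & \HH(A/\bS;M)\arrow[d]\\
(M\ad)^{hG}\arrow[r] & (M\ad)^{h\Gamma}
\end{tikzcd}
\end{equation}

The left vertical map has the usual description on square-zero extensions. Lift each $[g]$ to an element $\langle g\rangle$ of the extension, and write
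\[
\langle g\rangle\langle h\rangle=(1+c(g,h))\,u^{t(g,h)}\langle gh\rangle.
\]
Then $c$ is a cocycle representing the class of the extension.

The class $t$ acts on all bimodules. Indeed, the algebra map $A\to\bZ[G]\otimes_\bZ A$, taking $[g]$ to $g\otimes[g]$, allows us to tensor a bimodule with a complex of $\bZ[G]$-modules. The map $t:\bZ\to\bZ[2]$ then gives a natural map $t_M:M\to M[2]$, which induces multiplication by $t$ on $M\ad$.

\begin{proposition}\label{the ghost}
There is a class $x\in\HH^2(\bar A/k;\bar A)$, regarded as a map $\bar A\to\bar A[2]$, such that:
\begin{enumerate}
\item As a map of $A$-bimodules, $x$ is equal to $t_{\bar A}$.
\item The composite $x^e:\bar A\to\bar A[2e]$ is a ghost.
\end{enumerate}
\end{proposition}
\begin{proof}
We define $x$ to be the class of a square-zero extension $\tilde A\to\bar A$ of $k$-algebras, with kernel $\varepsilon\tilde A\cong\bar A$. In case (a), let $\tilde A$ be the twisted group algebra of $G$ over $\kappa[\varepsilon]/(\varepsilon^2)$, formed with the unit $\bar u(1+\varepsilon)$. It is a $k$-algebra through $\kappa$. In case (b), we have $\bar A=\kappa[G]$, and we let $\tilde A=\Lambda[G]$. In both cases, the basis elements of $\tilde A$ satisfy
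\[
[g][h]=(1+\varepsilon t(g,h))\,u^{t(g,h)}[gh].
\]

It follows that $x$ and $t_{\bar A}$ have the same composite with $A\to\bar A$, namely $t\cdot1\in H^2(G;\bar A\ad)$. Both are maps of $(A,\bar A)$-bimodules, and $\bar A$ is the $(A,\bar A)$-bimodule induced from $A$. This proves (1).

For (2), consider first case (a). Since $D(\bar u^i)=i\bar u^i$, the formula
\[
r[g]\longmapsto(r+\varepsilon D(r))[g],\qquad r\in\kappa,
\]
defines a section $\bar A\to\tilde A$ that is a ring homomorphism. So $x$ vanishes in $\HH^2(\bar A/\bS;\bar A)$.

In case (b), let $\sigma\in\HH^2(\kappa/\bS;\kappa)$ be the class of $\Lambda\to\kappa$. The image of $x$ in $\HH^2(\bar A/\bS;\bar A)$ is obtained by tensoring $\sigma$ with $\bS[G]$, so it suffices to show that $\sigma^e=0$. If $\kappa$ is algebraic over $\bQ$, then $\THH(\kappa)\simeq\kappa$, and $\sigma=0$.

If $\kappa$ is perfect of characteristic $p$, B\"okstedt periodicity states that $\pi_*\THH(\kappa)=\kappa[b]$, with $b$ in degree $2$; see~\cite{KN}. The algebra $\HH^*(\kappa/\bS;\kappa)$ is dual to this Hopf algebra, and $b$ is primitive for degree reasons. Hence $\sigma^p(b^p)=p!\,\sigma(b)^p=0$, and so $\sigma^p=0$.
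\end{proof}

For $\Lambda=\bZ/p^2$, the ghost $\sigma^p$ is the one behind the examples of Dugger and Shipley~\cite{DS07}.

\chapter{Exotic Enrichments}\label{Chapter exotic}

In this chapter, we construct the counterexamples, keeping the notation of Section~\ref{Section twisted}. In Section~\ref{Section uniqueness}, we use a nonzero power of $x$ to contradict uniqueness. In Section~\ref{Section existence}, we use the first power that vanishes on $A$ to contradict existence. In Section~\ref{Section algebraic}, we specialise to $\bZ$ and prove Theorem B.

\section{Closed modules with two models}\label{Section uniqueness}

In this section, we show that a long composite of ghosts can change a $k$-algebra without changing its enriched derivator.

\begin{theorem}\label{non-uniqueness}
There are $k$-algebras $B_0$ and $B_1$, each with two nonzero homotopy groups, such that:
\begin{enumerate}
\item $B_0$ and $B_1$ are equivalent as $k$-modules in $\h_n\Alg$.
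\item $\Mod(B_0)$ and $\Mod(B_1)$ are not equivalent as $\cV$-modules.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $m=(n+1)e$ and $j=2m-2$. Let $B_0=\bar A\oplus\bar A[j]$ be the trivial square-zero extension, and let $B_1$ be the extension of $\bar A$ by $\bar A[j]$ with Postnikov invariant $x^m$. This class is nonzero. Indeed, it restricts to $t^m\cdot1\in H^{2m}(G;\bar A\ad)$, where $\kappa\cdot1$ is a summand of $\bar A\ad$ and $m\leq N$.

For (1), we apply Section~\ref{Section ghosts} to $\bar A$. Since $x^e$ is a ghost, it lifts to $\pi_{-2e}\Phi_0(\bar A)$. The class $x^m$ is its image under $n$ further ghosts. By Lemma~\ref{ghost lemma}, $x^m$ vanishes in $\pi_{-2m}\Tot_nX(\bar A)$. A nullhomotopy is a point of
\[
\Tot_n\Map_{\Alg_{/\bar A}}(k^{\otimes\bullet}\otimes\bar A,B_1).
\]
The extension $B_1$ is a torsor under $B_0$, so there is an action map $B_0\times_{\bar A}B_1\to B_1$ of $k$-algebras. Precompose our point with $B_0\to\bar A$, pair it with the identity of $B_0$, and apply the action. This gives a point of $\Tot_n\Map_\Alg(k^{\otimes\bullet}\otimes B_0,B_1)$ whose underlying map is an equivalence. So (1) follows from Lemma~\ref{partial maps}.

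For (2), suppose that there is a $\cV$-linear equivalence, and let $P\in\Mod(B_1)$ be the image of $B_0$. Then $\bar P=P\otimes_{B_1}\bar A$ is a compact generator of $\Mod(\bar A)$. Since $\bar A$ is discrete, $H=\End(\bar P)$ has only finitely many nonzero homotopy groups. Mapping $P$ into the cofibre sequence $\bar P[j]\to P\to\bar P$ gives a cofibre sequence
\[
H[j]\longrightarrow B_0\longrightarrow H.
\]
The highest homotopy group of $H[j]$ injects into $\pi_*B_0$, and the lowest homotopy group of $H$ is a quotient of $\pi_*B_0$. It follows that $H$ is discrete, and that $\bar A\to B_0\to H$ is an equivalence. Thus, the composite
\[
\Mod(\bar A)\longrightarrow\Mod(B_0)\simeq\Mod(B_1)\longrightarrow\Mod(\bar A)
\]
is a $\cV$-linear equivalence. So $-\otimes_{B_1}\bar A$ has a $\cV$-linear section $s$.

Let $Q=s(\bar A)$. Since $Q\otimes_{B_1}\bar A\simeq\bar A$, the module $Q$ is an extension of $\bar A$ by $\bar A[j]$. The element $1\in\pi_0Q$ gives a map $B_1\to Q$ that is an equivalence after tensoring with $\bar A$, and hence is an equivalence. Then $s$ induces a $k$-algebra map $\bar A\to\End(Q)\simeq B_1$, which is a section of $B_1\to\bar A$. This contradicts $x^m\neq0$.
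\end{proof}

\section{Closed modules with no model}\label{Section existence}

In this section, we construct a derivation that is $k$-linear up to a prescribed level of coherence, but is not $k$-linear. The key point is that $t^{N+1}$ vanishes in the cohomology of $G$, but not in the relative cohomology (\ref{relative}).

Fix a $G$-equivariant $\kappa$-linear map $\rho:\bar A\ad\to\kappa$ with $\rho(1)=1$; for instance, we may take the coefficient of $[1]$. By (\ref{square}), it induces compatible maps
\begin{gather*}
\pi_{-d}\Phi_0(\bar A)\to H^d(G,\Gamma;\kappa),\\
\HH^d(A/k;\bar A)\to H^d(G;\kappa),\qquad\HH^d(A/\bS;\bar A)\to H^d(\Gamma;\kappa).
\end{gather*}
We denote each of these by $\rho_*$. In this section, $X$ and $\Phi_q$ refer to the algebra $A$.

\begin{proposition}\label{eta}
There is a class $\tilde\eta\in\pi_{-2N-1}\Tot_{n+1}X(\bar A)$ whose image $\eta\in\HH^{2N+1}(A/\bS;\bar A)$ satisfies $\rho_*\eta\neq0$. In particular, $\eta$ is not in the image of $\HH^{2N+1}(A/k;\bar A)$.
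\end{proposition}
\begin{proof}
The map $x^e$ is a ghost of $A$-bimodules, so its composite with $A\to\bar A$ lifts to a class $y_0\in\pi_{-2e}\Phi_0(\bar A)$. The relative class $\rho_*y_0$ maps to $t^e\in H^{2e}(G;\kappa)$. Since $e\leq N$, we have $\rho_*y_0=t^e$ in (\ref{relative}).

Let $y\in\pi_{-2N-2}\Phi_0(\bar A)$ be the image of $y_0$ under $(x^e)^{n+1}$. By Proposition~\ref{the ghost}, $x$ acts on $\bar A\ad$ as multiplication by $t$, which commutes with $\rho$. So
\[
\rho_*y=t^{N+1}\neq0\quad\text{in }H^{2N+2}(G,\Gamma;\kappa).
\]
On the other hand, the image of $y$ in $\HH^{2N+2}(A/k;\bar A)=H^{2N+2}(G;\bar A\ad)$ is $t^{N+1}\cdot1$. This is zero, since $t^{N+1}=0$ in $H^*(G;\bZ)$.

By Lemma~\ref{ghost lemma}, $y$ lifts to $\pi_{-2N-2}\Phi_{n+1}(\bar A)$. The lift vanishes in $\pi_{-2N-2}\Tot X(\bar A)$, so it is the boundary of some $\tilde\eta\in\pi_{-2N-1}\Tot_{n+1}X(\bar A)$. By naturality, the boundary of $\eta$ is $y$. Thus, the boundary of $\rho_*\eta$ is $\rho_*y$, which is nonzero. The final statement follows, since $H^{2N+1}(G;\kappa)=0$.
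\end{proof}

\begin{theorem}\label{non-existence}
Let $B$ be the ring spectrum with $\pi_0B=A$, $\pi_{2N-1}B=\bar A$, and Postnikov invariant $\eta$. Then:
\begin{enumerate}
\item $B$ is a $k$-module in $\h_n\Alg$, inducing the given map $k\to A$ on $\pi_0$.
\item There is no $\cV$-module $\cC$ with an equivalence of derivators $\dHo(\cC)\simeq\dHo(\Mod(B))$ that is $k$-linear on underlying categories.
\end{enumerate}
\end{theorem}
\begin{proof}
By definition, $B$ is the pullback in $\Alg$ of
\[
A\xrightarrow{\ \eta\ }A\oplus\bar A[2N]\xleftarrow{\ 0\ }A.
\]
The right-hand map is a map of $k$-algebras. By Lemma~\ref{partial maps}, the class $\tilde\eta$ makes the left-hand map into a map of $k$-modules in $\h_{n+1}\Alg$. By Lemma~\ref{pullback}, $B$ is a $k$-module in $\h_n\Alg$, and $B\to A$ is a module map. This proves (1).

Suppose that $\cC$ is as in (2). By Proposition~\ref{Renaudin}, the equivalence of derivators comes from an equivalence $\cC\simeq\Mod(B)$. So $B$ is the endomorphism ring of an object of $\cC$. This makes $B$ a $k$-algebra, inducing the given map $k\to A$. Its Postnikov invariant as a $k$-algebra is a class in $\HH^{2N+1}(A/k;\bar A)$ that maps to $\eta$, contradicting Proposition~\ref{eta}.
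\end{proof}

\begin{proof}[Proof of Theorem A]
If (1) holds, then the other conditions and the statement about morphisms follow from Example~\ref{etale examples} and Corollary~\ref{positive}.

Suppose that (1) fails. By Theorem~\ref{non-uniqueness} and Example~\ref{ring spectra}, $\Mod(B_0)$ and $\Mod(B_1)$ are inequivalent dg models of the same closed $\E_k$-module. So (3) fails. By Theorem~\ref{non-existence} and Example~\ref{ring spectra}, $\dHo(\Mod(B))$ is a closed $\E_k$-module that has no dg model, even as a $k$-linear triangulated derivator. So (2) and (4) fail.
\end{proof}

\begin{remark}\label{E-derivators}
An equivalence of closed $\E_k$-modules induces an equivalence of the associated $\E_k$-derivators~\cite[Sections 4.1, 4.2]{Richardson}. An equivalence of $\E_k$-derivators induces an equivalence of derivators~\cite[Section 5.2]{Richardson}, whose underlying functor is enriched over $\h\cV$, and hence $k$-linear. Thus, Theorem~\ref{non-uniqueness} gives an $\E_k$-derivator with inequivalent dg models, and Theorem~\ref{non-existence} gives one with no dg model.
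\end{remark}

\section{A triangulated category that is not algebraic}\label{Section algebraic}

In this section, we prove Theorem B. We first show how the triangulated category of modules over a ring spectrum detects part of its Postnikov invariant.

\begin{lemma}\label{Ext kernel}
Let $B$ be a ring spectrum whose only homotopy groups are $\pi_0B=A$ and $\pi_jB=M$, where $j\geq1$. Let $\zeta:A\to M[j+2]$ be its Postnikov invariant. For discrete $A$-modules $K$ and $K'$, the kernel of
\[
\Ext^{j+2}_A(K,K')\longrightarrow\Ext^{j+2}_B(K,K')
\]
consists of the composites of $K\otimes_A\zeta$ with maps $K\otimes_AM[j+2]\to K'[j+2]$.
\end{lemma}
\begin{proof}
Let $L$ be the fibre of $A\otimes_BA\to A$, which is the relative cotangent complex of $B\to A$. Its lowest homotopy group is $\pi_{j+1}L=M$. By the construction of the Postnikov invariant, $\zeta$ is, up to sign, the composite $A\to L[1]\to M[j+2]$.

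We have $\map_B(K,K')\simeq\map_A(K\otimes_A(A\otimes_BA),K')$. So the kernel consists of the maps $K\to K'[j+2]$ that factor through $K\otimes_AL[1]$. For degree reasons, every map $K\otimes_AL[1]\to K'[j+2]$ factors through $K\otimes_AM[j+2]$.
\end{proof}

\begin{proof}[Proof of Theorem B]
In Section~\ref{Section twisted}, take $k=\bZ$, $R=\bZ_{(2)}$, $\Lambda=\bZ/4$, $u=-1$ and $n=2$. Then $e=2$, $N=7$ and $\bar A=\bF_2[G]$. In Section~\ref{Section existence}, take $\rho:\bF_2[G]\to\bF_2$ to be the augmentation, and let $B$ be the ring spectrum of Theorem~\ref{non-existence}. Its homotopy groups lie in degrees $0$ and $13$, and $\dHo(\Mod(B))$ is a closed $\E_\bZ$-module.

Let $K=\bF_2$, regarded as an $A$-bimodule through $\rho$. For a class $\zeta\in\HH^{15}(A/\bS;\bar A)$, let $\zeta_K\in\Ext^{15}_A(K,K)$ be the composite
\[
K\xrightarrow{\ K\otimes_A\zeta\ }K\otimes_A\bar A[15]\longrightarrow K[15].
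\]
The second map is the only nonzero $A$-module map with its source and target. So if $\zeta$ is the Postnikov invariant of a ring spectrum $B'$, Lemma~\ref{Ext kernel} shows that $\zeta_K$ spans the kernel of
\begin{equation}\label{comparison}
\Ext^{15}_A(K,K)\longrightarrow\Ext^{15}_{B'}(K,K).
\end{equation}

The class $\zeta_K$ is the image of $\zeta$ under the composite
\[
\HH^{15}(A/\bS;\bar A)\xrightarrow{\ \rho\ }\HH^{15}(A/\bS;K)\longrightarrow\HH^{15}(A/\bS;\map_\bS(K,K))=\Ext^{15}_A(K,K).
\]
Restricting $\zeta_K$ along $\bS[\Gamma]\to A$, and precomposing with the unit $\bS\to K$, gives the class $\rho_*\zeta\in H^{15}(\Gamma;\bF_2)$. By Proposition~\ref{eta}, it follows that $\eta_K\neq0$. Thus, (\ref{comparison}) is not injective for $B'=B$.

Now suppose that $\h\Mod(B)$ is algebraic. It has coproducts and the compact generator $B$. By Keller's theorem~\cite[Theorem 3.8]{Keller}, there is a dg ring $B'$ and a triangulated equivalence $\h\Mod(B)\simeq\h\Mod(B')$ taking $B$ to $B'$. This identifies $\pi_*B'$ with $\pi_*B$. The Postnikov invariant $\zeta$ of $B'$ comes from $\HH^{15}(A/\bZ;\bar A)$, so its image in $\HH^{15}(A/\bS;K)$ comes from
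\[
\HH^{15}(A/\bZ;K)=H^{15}(G;\bF_2)=0.
\]
Hence $\zeta_K=0$, and (\ref{comparison}) is injective for $B'$.

However, the equivalence preserves the generators, so it preserves the standard t-structures and restricts to the identity on their common heart of discrete $A$-modules. The map (\ref{comparison}) takes a Yoneda extension to the composite of its connecting morphisms, so it is determined by the triangulated structure. It therefore has the same kernel for $B$ and for $B'$, which is a contradiction.
\end{proof}

\end{document}
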